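\documentclass[10pt, reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\D}{\mathrel{\mathcal{D}}}

\title[Multiplicative idempotence and divisibility]{Short proofs of two theorems on multiplicative idempotence and divisibility in semirings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Siejwa recently proved two conjectures of Kepka, Korbel\'a\v{r} and Landsmann: congruence-simple multiplicatively idempotent semirings are finite, and finitely generated commutative multiplicatively divisible semirings are multiplicatively idempotent. We give simpler proofs of both theorems. For the first, we streamline the argument and obtain the eight simple semirings directly. For the second, a single elementary cancellation argument replaces the theory of lattice-ordered groups and most of the case analysis.
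\end{abstract}
\maketitle

\section{Introduction}

Many arguments about finitely generated commutative rings proceed by passing to finite quotients. For semirings this method is not directly available. For example, the integers with the operations $\max$ and $+$ form an infinite semiring that is both finitely generated and congruence-simple. The commutative congruence-simple semirings are described in \cite{EHJK}, and finite congruence-simple semirings are studied in \cite{Monico, Zumbragel}.

Kepka, Korbel\'a\v{r} and Landsmann \cite{KKL} found that exactly eight finite congruence-simple semirings satisfy $x^2=x$, and conjectured that no infinite one does. Siejwa \cite[Theorem 3.7]{Siejwa} confirmed this. He combined a reduction to idempotent addition from \cite{KKL} with an identity of Pastijn and Zhao \cite{PZ}, which makes every map $x\mapsto rxr$ an endomorphism. Our proof (see Theorem~\ref{thm:simple}) is a streamlined form of his, and it keeps these endomorphisms and his closing computation. It uses one auxiliary congruence in place of three, and does not need to show first that an identity element exists. We prove both of the results that he quotes, and we do not assume the finite classification.

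The second conjecture of \cite{KKL} says that a finitely generated commutative semiring satisfies $x^2=x$ as soon as each of its elements has roots of all orders. It was checked there for rings and parasemifields. The general proof \cite[Theorem 4.18]{Siejwa}, the only one we know of, takes up most of Siejwa's paper. In the multiplicatively cancellative case it builds a lattice-ordered group and applies a freeness theorem of Glass and Marra. It then takes a minimal non-idempotent quotient, divides the non-cancellative elements into two types, and rules out five cases.

Our main contribution is a short proof of this second theorem (see Theorem~\ref{thm:divisible}). From \cite{Siejwa} we take the minimal quotient, the first properties of its non-cancellative elements, and the use of fractions and of residual finiteness of rings. We then invert all cancellative elements and ask whether $1$ is a sum of two elements different from $1$. If it is not, the group of fractions is finitely generated, and hence trivial. If it is, say $1=a+b$, then expanding $(a+b)^{2n}$ gives an additive cancellation law, which reduces the problem to rings. This law, Proposition~\ref{prop:cancel}, is the new ingredient. Apart from textbook facts, the only results that we use without proof are the classical Theorems~\ref{thm:mclean} and~\ref{thm:rf}.

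\medskip
\noindent\textbf{Plan of the paper.} Section~\ref{sec:background} fixes the terminology and states these two classical results. Section~\ref{sec:simple} treats congruence-simple semirings, and Section~\ref{sec:divisible} treats divisibility. The last two sections are independent of each other.

\section{Background}\label{sec:background}

\subsection{Semigroups and bands}
A \emph{band} is a semigroup satisfying $x^2=x$. The decomposition of a band into a semilattice of rectangular bands can be stated as follows.

\begin{theorem}[{\cite{McLean}}]\label{thm:mclean}
In a band, write $x\D y$ if $xyx=x$ and $yxy=y$. Then $\mathcal{D}$ is a semigroup congruence, and $xy\D yx$ for all $x,y$.
\end{theorem}

A semigroup is \emph{divisible} if the map $x\mapsto x^n$ is surjective for every $n\geqslant1$. A finite divisible semigroup is a band, because for a suitable $n$ all its $n$th powers are idempotent. Consequently, a finitely generated divisible abelian group has no non-trivial finite quotient, and so it is trivial.

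\subsection{Semirings}
A \emph{semiring} is a non-empty set with an associative, commutative addition and an associative multiplication that distributes over addition on both sides. Neither a zero nor an identity is required. The words \emph{commutative} and \emph{identity} refer to multiplication. A semiring is \emph{multiplicatively idempotent} (resp. \emph{multiplicatively divisible}) if its multiplicative semigroup is a band (resp. is divisible). An element $r$ is \emph{left absorbing} if $rx=r$ for all $x$, and \emph{right absorbing} if $xr=r$ for all $x$.

A semiring is \emph{bi-idempotent} if it satisfies $x^2=x=x+x$. It is then partially ordered by $x\leqslant y\iff x+y=y$. Sums are suprema, and multiplication is monotone.

A \emph{congruence} is an equivalence relation compatible with both operations. A semiring is \emph{congruence-simple} if it has at least two elements and its only congruences are equality and the universal relation. By a \emph{retraction} we mean an endomorphism $h$ with $h\circ h=h$. An injective retraction is the identity map. Hence \emph{every retraction of a congruence-simple semiring is the identity map or is constant}.

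\subsection{Fractions and differences}
An element $c$ of a commutative semiring $T$ is \emph{cancellative} if $cx=cy$ implies $x=y$. A product is cancellative exactly when all its factors are. Suppose that the set $C$ of cancellative elements is non-empty. The fractions $t/c$ with $t\in T$ and $c\in C$, where $t/c=t'/c'$ if and only if $tc'=t'c$, form a commutative semiring $T[C^{-1}]$ under the usual operations. It has the identity $c/c$, and $T$ embeds in it by $t\mapsto tc/c$.

Similarly, the formal differences of elements of a commutative semiring $A$ form a commutative ring, possibly zero, called its \emph{ring of differences}. The image of the natural homomorphism from $A$ generates this ring. Two elements $x,y\in A$ have the same image if and only if $x+t=y+t$ for some $t\in A$.

\begin{theorem}[{\cite[Theorem 1]{OR}}]\label{thm:rf}
Every non-zero element of a finitely generated commutative ring has non-zero image in some finite quotient ring.
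\end{theorem}

\section{Congruence-simple multiplicatively idempotent semirings}\label{sec:simple}

The eight semirings of \cite{KKL} can be described briefly. The semiring $\mathbb{S}_1$ is the two-element field, and $\mathbb{S}_4$ has the same multiplication but all sums equal to $0$. Four more are the chains
\[
\mathbb{S}_2=\{w<1\},\quad \mathbb{S}_3=\{1<w\},\quad \mathbb{S}_5=\{a<w\},\quad \mathbb{S}_7=\{a<1<w\},
\]
in which addition is the maximum, $1$ is an identity, and $a$ and $w$ are left absorbing. Finally, $\mathbb{S}_6$ and $\mathbb{S}_8$ are the opposites of $\mathbb{S}_5$ and $\mathbb{S}_7$, obtained by reversing multiplication.

We first reduce to the bi-idempotent case. This reduction, and the use of doubling in its proof, come from \cite{KKL}. The retractions $x\mapsto2x$ and $x\mapsto 3x$ also appear in \cite{WW}.

\begin{lemma}\label{lem:reduction}
A congruence-simple multiplicatively idempotent semiring $R$ is bi-idempotent or is isomorphic to $\mathbb{S}_1$ or $\mathbb{S}_4$.
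\end{lemma}
\begin{proof}
Since $2x=(2x)^2=4x$, the map $x\mapsto2x$ is a retraction. If it is the identity map, then $R$ is bi-idempotent. Otherwise it has a constant value $w$. Then $xw=wx=w+w=w$ for all $x$, so $x\mapsto x+w$ is also a retraction.

We claim that $R$ is commutative. If $x+w=x$ for all $x$, this holds because $R$ is a Boolean ring. Otherwise $x+w=w$ for all $x$. Applying the identity $x+y=(x+y)^2=x+y+xy+yx$ twice gives
\[
x+y=x+y+2(xy+yx)=w.
\]
Addition is thus constant, so $\mathcal{D}$ is a semiring congruence. One of its classes is $\{w\}$, so it is equality, and $xy=yx$ by Theorem~\ref{thm:mclean}.

For $r\neq w$, the map $x\mapsto rx$ is now a retraction fixing both $r$ and $w$. Hence $r$ is an identity. Therefore $R=\{w,1\}$, which is $\mathbb{S}_1$ if $1+w=1$ and $\mathbb{S}_4$ if $1+w=w$.
\end{proof}

The next lemma is due to Pastijn and Zhao \cite[Theorem 2.3]{PZ}. Like the verification by Wang and Wang \cite[Section 2]{WW}, the proof below rests on the inequality $uv\leqslant(u+v)^2=u+v$.

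\begin{lemma}\label{lem:regular}
Every bi-idempotent semiring satisfies $rxyr=rxryr$.
\end{lemma}
\begin{proof}
Put $a=rx$, $b=rxr$ and $c=yr$, so that $ab=b$ and $ba=a$. We must show that $p=ac$ and $q=bc$ are equal. We have
\[
pq=b(ac)bc\leqslant b(a+c)bc=babc+bcbc=q,
\]
and interchanging $a$ and $b$ gives $qp\leqslant p$. Since $a\D b$, Theorem~\ref{thm:mclean} gives $p\D q$. Hence $p=(pq)p\leqslant qp$, and so $qp=p$. Interchanging $a$ and $b$ again, we get $pq=q$. This last identity, applied in the opposite semiring with $x$ and $y$ interchanged, reads $qp=q$. Thus $p=q$.
\end{proof}

\begin{theorem}[{\cite[Conjecture 1]{KKL}, \cite[Theorem 3.7]{Siejwa}}]\label{thm:simple}
Every congruence-simple multiplicatively idempotent semiring $R$ is isomorphic to one of $\mathbb{S}_1,\ldots,\mathbb{S}_8$. In particular, it is finite.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:reduction} we may assume that $R$ is bi-idempotent. Let $K$ be $R$ with its identity removed, if there is one. In a band, $xy=1$ forces $x=xxy=1$ and then $y=1$, so $K$ is an ideal of $(R,\cdot)$.

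Let $r\in K$. By Lemma~\ref{lem:regular}, the map $x\mapsto rxr$ is a retraction. It is not the identity map, since $r$ is an identity for its image. Hence it is constant, that is, $rxr=r$ for all $x$. It follows that
\begin{equation}\label{eq:rect}
rxs=rx(srs)=(r(xs)r)s=rs\qquad(r,s\in K,\ x\in R).
\end{equation}
Since $K$ is an ideal, the relation $\{(x,y)\mid rx=ry\text{ for all }r\in K\}$ is a congruence. If it is universal, every $r\in K$ is left absorbing. If it is equality, every $s\in K$ is right absorbing, by \eqref{eq:rect}. The list of eight semirings is closed under taking opposites, so we may assume that all elements of $K$ are left absorbing.

Suppose that $K=R$, and choose an element $a$ that is not the greatest. The set $\{x\mid x\leqslant a\}$ and its complement are the two classes of a congruence. Hence $|R|=2$ and $R\cong\mathbb{S}_5$.

Suppose instead that $R=K\cup\{1\}$, and let $x\in K$. For all $y\in K$ we have
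\[
(1+x)y=y+x.
\]
If $1+x=1$, this shows that $x$ is the least element of $R$. Otherwise $1+x$ is left absorbing, so $1+x=y+x$ for all $y\in K$. Taking $y=x$ shows that this common value is $x$, so $x$ is the greatest element of $R$. Thus $R$ is isomorphic to $\mathbb{S}_2$, $\mathbb{S}_3$ or $\mathbb{S}_7$.
\end{proof}

\section{Multiplicative divisibility in commutative semirings}\label{sec:divisible}

\subsection{Additive cancellation}
Ring theory gives idempotence up to an extra summand. The argument is that of \cite[Proposition 4.5]{Siejwa}.

\begin{lemma}\label{lem:ring}
Let $A$ be a finitely generated commutative semiring, and let $C$ be a divisible subsemigroup of $(A,\cdot)$. For every $c\in C$ there is $t\in A$ with $c^2+t=c+t$.
\end{lemma}
\begin{proof}
The ring of differences of $A$ is finitely generated. In each of its finite quotients, the image of $C$ is a finite divisible semigroup, hence a band. By Theorem~\ref{thm:rf}, the elements $c^2$ and $c$ have the same image in the ring of differences.
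\end{proof}

The next proposition removes the extra summand. It needs neither finite generation nor divisibility. The congruence in its proof is modelled on the usual description of principal convex subgroups of lattice-ordered groups. An analogue with multiples in place of powers is standard in the study of simple semirings; see \cite[Proposition 3.1]{Zumbragel}.

\begin{prop}\label{prop:cancel}
Let $S$ be a commutative semiring with identity, let $G$ be a subgroup of its group of units, and let $B$ be the subsemiring of non-empty finite sums of elements of $G$. Assume that
\begin{enumerate}[label=(\arabic*)]
\item every congruence on $S$ other than equality has a class containing $G$,
\item $1=a+b$ for some $a,b\in G\setminus\{1\}$.
\end{enumerate}
If $u\in G$ and $t\in B$ satisfy $u+t=1+t$, then $u=1$.
\end{prop}
\begin{proof}
Write $x\preceq y$ if $y=x$ or $y=x+z$ for some $z\in S$. This preorder is compatible with both operations, and $a,b\preceq1$. Define
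\[
x\sim y\iff a^nx\preceq y\ \text{ and }\ a^ny\preceq x\ \text{ for all sufficiently large }n.
\]
This is an equivalence relation compatible with multiplication. It is also compatible with addition, because $a^nz\preceq z$ for every $z$. Since $a\sim1$ and $a\neq1$, the class of $1$ contains $G$. It is closed under addition, as $1+1\sim a+b=1$, so it contains $B$. The same reasoning applies with $b$ in place of $a$.

Fix $d\in G$. As $t$ and $d$ both lie in $B$, there is $n\geqslant1$ with $a^nt\preceq d$ and $b^nt\preceq d$. Expand
\[
1=(a+b)^{2n}=m_1+\dots+m_k,
\]
where each $m_j$ is a product of $2n$ factors from $\{a,b\}$. Then $m_j\preceq a^n$ or $m_j\preceq b^n$, so $m_jt\preceq d$. Multiplying $u+t=1+t$ by $m_j$ gives $um_j+m_jt=m_j+m_jt$, and therefore $um_j+d=m_j+d$. Applying these equalities one at a time, we obtain
\[
u+d=um_1+\dots+um_k+d=m_1+\dots+m_k+d=1+d.
\]
Here $d\in G$ was arbitrary. Taking $d=h/g$ and multiplying by $g$ gives $ug+h=g+h$ for all $g,h\in G$. Hence
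\[
u=ua+ub=a+ub=a+b=1.\qedhere
\]
\end{proof}

\subsection{Passing to a minimal quotient}

\begin{definition}[{\cite[Definition 4.8]{Siejwa}}]
A semiring $T$ is \emph{minimal non-idempotent} if the identity $x^2=x$ fails in $T$ but holds in $T/\theta$ for every congruence $\theta$ other than equality.
\end{definition}

The following is \cite[Lemma 4.9]{Siejwa}. An explicit finite test for idempotence replaces the compactness theorem of Rival and Sands used there.

\begin{lemma}\label{lem:minimal}
If a finitely generated commutative semiring $R$ is not multiplicatively idempotent, then it has a minimal non-idempotent quotient.
\end{lemma}
\begin{proof}
Fix a finite generating set, let $M$ be the set of products of its non-empty subsets, and put $F=M\cup(M+M)$. Consider a quotient of $R$ in which $f^2=f$ for all $f\in F$. Each of its elements has the form $x=p_1+\dots+p_k$ with $p_i$ in the image of $M$. Then
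\[
x^2=\sum_ip_i+\sum_{i<j}2p_ip_j=x,
\]
because $p_i+p_j+2p_ip_j=(p_i+p_j)^2=p_i+p_j$. Thus $R/\theta$ is multiplicatively idempotent if and only if $\theta$ contains the finitely many pairs $(f^2,f)$ with $f\in F$. The congruences that do not contain all these pairs are closed under unions of chains, and equality is one of them. By Zorn's lemma there is a maximal one, and it gives the required quotient.
\end{proof}

\subsection{Inverting the cancellative elements}
Parts (1) and (3) of the next lemma are versions of \cite[Lemma 4.11 and Proposition 4.13]{Siejwa}.

\begin{lemma}\label{lem:fractions}
Let $T$ be a commutative, multiplicatively divisible, minimal non-idempotent semiring. Let $C$ be its set of cancellative elements, and put $N=T\setminus C$. Then $C$ is a non-empty divisible semigroup, and $G=\{c/d\mid c,d\in C\}$ is a non-trivial divisible group of units of $S=T[C^{-1}]$. Moreover:
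\begin{enumerate}[label=(\arabic*)]
\item $S=G\cup N$, and $r^2=r=rg$ for all $r\in N$ and $g\in G$;
\item every congruence on $S$ other than equality has a class containing $G$;
\item if $r\in N$, $t\in S$ and $r+t\in G$, then $r+t=t$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $r\in N$. The congruence $\{(x,y)\mid rx=ry\}$ on $T$ is not equality, so minimality gives
\begin{equation}\label{eq:noncancel}
rx^2=rx\qquad(r\in N,\ x\in T).
\end{equation}
Taking $x=c\in C$ and cancelling $c$, we get $rc=r$. Next write $r=s^2$. Then $s\in N$, so $s^3=s^2$ by \eqref{eq:noncancel}, and $r^2=s^4=s^2=r$. Since $T$ has a non-idempotent element, that element lies in $C$. Thus $C\neq\varnothing$ and $G$ is non-trivial. Roots of cancellative elements are cancellative, so $C$ and $G$ are divisible.

(1) We have just seen that $r^2=r=rc$ for $r\in N$ and $c\in C$. Hence also $r/c=r$, which gives both $S=G\cup N$ and $rg=r$.

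(2) Suppose that a congruence $\sim$ on $S$ identifies two distinct fractions. Multiplying them by a common denominator, we see that it identifies two distinct elements of $T$. By minimality, $c^2\sim c$ for all $c\in C$. Hence $c\sim1\sim c^{-1}$, and the class of $1$ contains $G$.

(3) Division by $r+t$ leaves $r$ unchanged, so we may assume that $r+t=1$. If $t\in N$, then $g=g(r+t)=r+t=1$ for every $g\in G$, which is false. So $t\in G$, and $r=r(r+t)=r+r$. It follows that $r+1=r+r+t=1$. Multiplying by $t$ gives $r+t=t$.
\end{proof}

\begin{theorem}[{\cite[Conjecture 2]{KKL}, \cite[Theorem 4.18]{Siejwa}}]\label{thm:divisible}
Every finitely generated commutative semiring that is multiplicatively divisible is multiplicatively idempotent.
\end{theorem}
\begin{proof}
The hypotheses pass to quotients. So if the theorem fails, Lemma~\ref{lem:minimal} gives a minimal non-idempotent counterexample $T$. Let $C$, $N$, $G$ and $S$ be as in Lemma~\ref{lem:fractions}. We reach a contradiction by showing that $G$ is trivial.

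Let $X$ be a finite generating set of $T$, and put $Y=X\cap C$. Given $c\in C$, write
\begin{equation}\label{eq:sum}
c=p_1+\dots+p_k,
\end{equation}
where the $p_i$ are products of elements of $X$ and $k$ is as small as possible. No $p_i$ lies in $N$. This is clear if $k=1$, and if $k\geqslant2$ such a term could be deleted by Lemma~\ref{lem:fractions}(3). Hence every $p_i$ is a product of elements of $Y$.

Suppose first that $1$ is not a sum of two elements of $S\setminus\{1\}$. If $c=s+t$ with $s,t\in S$, then $1=s/c+t/c$, so $c=s$ or $c=t$. Therefore $k=1$ in \eqref{eq:sum}, for every $c\in C$. The divisible abelian group $G$ is then generated by the finite set $Y$, so it is trivial.

Suppose now that $1=a+b$ with $a,b\in S\setminus\{1\}$. By Lemma~\ref{lem:fractions}(3), neither $a$ nor $b$ lies in $N$, so both lie in $G$. Together with Lemma~\ref{lem:fractions}(2), this verifies the hypotheses of Proposition~\ref{prop:cancel}. Let $A$ be the subsemiring of $S$ generated by $Y\cup\{1\}$. It consists of sums of elements of $G$, and it contains $C$ by \eqref{eq:sum}. For $c\in C$, Lemma~\ref{lem:ring} gives $t\in A$ with $c^2+t=c+t$, that is,
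\[
c+t/c=1+t/c.
\]
Since $t/c$ is a sum of elements of $G$, Proposition~\ref{prop:cancel} yields $c=1$. So $G$ is trivial in this case too.
\end{proof}

\begin{thebibliography}{9}

\bibitem{EHJK}
R.~El Bashir, J.~Hurt, A.~Jan\v{c}a\v{r}\'{\i}k and T.~Kepka, \emph{Simple commutative semirings}, J. Algebra \textbf{236} (2001), 277--306.

\bibitem{KKL}
T.~Kepka, M.~Korbel\'a\v{r} and G.~Landsmann, \emph{Congruence-simple multiplicatively idempotent semirings}, arXiv:2207.08160.

\bibitem{McLean}
D.~McLean, \emph{Idempotent semigroups}, Amer. Math. Monthly \textbf{61} (1954), 110--113.

\bibitem{Monico}
C.~Monico, \emph{On finite congruence-simple semirings}, J. Algebra \textbf{271} (2004), 846--854.

\bibitem{OR}
M.~Orzech and L.~Ribes, \emph{Residual finiteness and the Hopf property in rings}, J. Algebra \textbf{15} (1970), 81--88.

\bibitem{PZ}
F.~Pastijn and X.~Zhao, \emph{Green's $\mathcal{D}$-relation for the multiplicative reduct of an idempotent semiring}, Arch. Math. (Brno) \textbf{36} (2000), 77--93.

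\bibitem{Siejwa}
D.~Siejwa, \emph{Congruence-simple multiplicatively idempotent semirings and multiplicative divisibility}, arXiv:2608.29961.

\bibitem{WW}
A.~Wang and L.~Wang, \emph{The finite basis problem for multiplicatively idempotent semirings}, arXiv:2610.27463.

\bibitem{Zumbragel}
J.~Zumbr\"agel, \emph{Classification of finite congruence-simple semirings with zero}, J. Algebra Appl. \textbf{7} (2008), 363--377.

\end{thebibliography}
\end{document}
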